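\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand{\crit}{\operatorname{crit}}
\newcommand{\lh}{\operatorname{lh}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ult}{\operatorname{ult}}
\newcommand{\otp}{\operatorname{otp}}
\newcommand{\Eq}{\operatorname{Eq}}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\CC}{(\aleph_3,\aleph_2)\twoheadrightarrow(\aleph_2,\aleph_1)}
\newcommand{\sect}[2]{\vskip 5ex\noindent{\sc \S#1\ \ \underline{#2}}\vskip 3ex}
\newcommand{\stmt}[1]{\vskip 2ex\noindent{\sc #1.}\ }
\newcommand{\done}[1]{\hfill$\square$\,{\tiny #1}\vskip 2ex}

\begin{document}
\title{Chang's conjecture at $\aleph_3$ without the continuum hypothesis}
\author{Claude}
\date{Autonomous unpublished manuscript}
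\maketitle

\sect{1}{Introduction}

The Chang conjecture $\CC$ asserts that every structure with universe $\omega_3$ in a countable language has an elementary substructure $X$ with $|X|=\aleph_2$ and $|X\cap\omega_2|=\aleph_1$. Call an active premouse \emph{wide} if it satisfies ``$\kappa^{+\omega+1}$ exists'', where $\kappa$ is the critical point of its last extender. Our result makes no assumption about cardinal arithmetic.

\stmt{Theorem 1.1}
Suppose that $\CC$. Then there is an iterable wide premouse. In particular, there is an inner model with a cardinal $\kappa$ such that $o(\kappa)\geq\kappa^{+\omega+1}$.
\vskip 2ex

Premice are those of Mitchell and Steel \cite{MiSt}, and $o(\kappa)$ is the order type of the set of total extenders with critical point $\kappa$ on the sequence of the model. The second conclusion follows from the first. By the initial segment condition, $o(\kappa)\geq\kappa^{+\omega+1}$ holds in the ultrapower of a wide premouse by its last extender. This reflects below $\kappa$, and iterating the last extender through the ordinals leaves behind the required inner model.

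The usual Chang conjecture, $(\aleph_2,\aleph_1)\twoheadrightarrow(\aleph_1,\aleph_0)$, is equiconsistent with an $\omega_1$-Erd\H{o}s cardinal. Much less is known one cardinal higher. The known consistency proofs for $\CC$ start from a huge cardinal and go back to Kunen \cite{Ku}. In the other direction, Levinski \cite{Le} derived $0^\dagger$. Schindler \cite{Sc} obtained an inner model with $o(\kappa)=\kappa^{+\omega}$, but he needed CH in addition to the conjecture. Without CH, the best bound has been that of Cox \cite{Co2}, a weak repeat measure, which lies well below $o(\kappa)=\kappa^{++}$.

These two bounds are recorded side by side in Problem 2 of \cite{AIM}. They leave open whether Schindler's conclusion, or even $o(\kappa)=\kappa^{++}$, follows from the conjecture alone. Theorem 1.1 answers this positively. Its conclusion is also stronger than the one previously known under CH.

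We do not answer the larger question asked in \cite{AIM}, and under GCH by Adolf \cite{Ad}: does $\CC$ imply that there is an inner model with a Woodin cardinal? Our method probably stops near the present bound. It reads an extender off from countable sequences, and Mitchell's sharp for the Chang model \cite{Mi} indicates that this cannot be done for extenders of length $\kappa^{+\omega_1}$.

In \S2 we prove two lemmas on iteration trees and state the results about the core model $K$ that we shall quote. Theorem 1.1 is proved in \S3.

The starting point is the idea behind the covering lemma of Mitchell, Schimmerling and Steel \cite{MSS}. One collapses an elementary substructure to a transitive set $H$, compares $K$ with its collapse $W$, and lifts the models on the $K$-side back into $K$. This shows that $W$ does not move. For a Chang substructure, it also shows that a mouse of size $\aleph_1$ iterates past a segment of $W$ of height $\omega_2$. Such an iteration must use images of one extender over and over. We show that one of these images belongs to $H$, which is impossible by the maximality of $K$.

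This plan goes back to \cite{Sc} and \cite{Co2}. When $H$ is countably closed, an extender can be recovered from the $\omega$-sequences of preimages of its generators, which are called threads. That technique is due to Gitik (see \cite{GiMi}), and Mitchell \cite[\S2]{Mi} applies it to lengths below $\kappa^{+\omega+1}$. Without CH, $H$ may lack reals. There is then no evident reason for the threads to lie in $H$, or even for $H$ to contain an infinite set of stages at which the repeated extender is used. The new step is Lemma 3.5, which recovers the extender anyway. By weak covering, the relevant successor cardinals of $W$ have cofinality $\omega_1$. This puts the threads into $H$, and it lets a single ordinal parameter sort countably many stages into right ones and wrong ones.

\sect{2}{A Modicum of Fine Structure}

We assume familiarity with \cite{MiSt}. We write $\cM|\xi$ for the initial segment of $\cM$ of height $\xi$, and $\cM\|\xi$ for its passive reduct. Iteration trees are normal and $\omega$-maximal. The \emph{exit model} of an extender $E_\xi$ of a tree is $\cM_\xi|\lh(E_\xi)$. If $F$ is an extender with critical point $\kappa$, then $(a,A)\in F$ means that $a\in i_F(A)$. Here $a\in[\lh(F)]^{<\omega}$ and $A\subseteq[\kappa]^{<\omega}$.

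\sect{2.1}{Trees Without Wide Extenders}

Suppose that $\cN$ is active but not wide, and let $\kappa$ be the critical point of its last extender. Then the largest cardinal of $\cN$ is $(\kappa^{+m})^{\cN}$ for some $m$ with $1\leq m\leq\omega$. In particular, $\cN$ has no inaccessible cardinal above $\kappa$.

\stmt{Lemma 2.1.1}
Suppose that no exit model of $\cT$ is wide, and let $\xi<\eta$. Then either $\crit(E_\eta)=\crit(E_\xi)$ or $\crit(E_\eta)>\lh(E_\xi)$.

\stmt{Proof}
The two exit models agree below $\lh(E_\xi)$, which is a successor cardinal of the later one. So if $\crit(E_\eta)\leq\lh(E_\xi)$, then both critical points are inaccessible in both exit models. Hence neither is larger than the other.
\done{Lemma 2.1.1}

\stmt{Definition 2.1.2}
Let $\cM$ be $n$-sound and $\alpha<\rho_n^{\cM}$. A \emph{fan at $\alpha$} on $\cM$ is a finite iteration tree on $\cM$ whose extenders all have critical point $\alpha$ and are applied to $\cM$ itself, with degree $n$.
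\vskip 2ex

If $i:\cM\to\cM'$ is an $n$-embedding and $\cM'$ is iterable, then a fan $\cR$ at $\alpha$ can be copied to a fan $i\cR$ at $i(\alpha)$. Copying respects composition. Let $F$ and $F'$ be the last extenders of $\cR$ and $i\cR$, and let $\psi$ be the copy map between their last models. By the Shift Lemma,
\begin{equation}\tag{$*$}
\begin{gathered}
\psi\circ i_F=i_{F'}\circ i,\\
\psi\text{ agrees with }i\text{ on }\alpha+1\text{ and on subsets of }[\alpha]^{<\omega}.
\end{gathered}
\end{equation}
As usual, maps on type III premice act on the squashes and are extended to the full premice by the Shift Lemma.

\stmt{Lemma 2.1.3}
Suppose that $\cM$ is iterable and is the direct limit of a chain of premice $\cM_j$, with limit $n$-embeddings $i_j:\cM_j\to\cM$. Let $\cR$ be a fan on $\cM$. Then for all large $j$ there is a fan $\cR_j$ on $\cM_j$ with $\cR=i_j\cR_j$. The last model of $\cR$ is the union of the ranges of the corresponding copy maps.

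\stmt{Proof}
We use induction on the number of extenders, the case of no extenders being trivial. Suppose that the lemma holds for the first $k$ extenders. The next extender is either the last extender of the $k$th model or an element of that model. In both cases it has a preimage for all large $j$. By elementarity, this preimage extends the fan on $\cM_j$.

An element of the next model has the form $[a,f]$, where $a$ is a finite set of ordinals of the $k$th model and $f$ is given by a term and a parameter from $\cM$. Both $a$ and this parameter have preimages for all large $j$. Hence so does $[a,f]$.
\done{Lemma 2.1.3}

\sect{2.2}{The Core Model and Its Collapses}

In this subsection, assume that there is no inner model with a Woodin cardinal. Let $K$ be the core model of Jensen and Steel \cite{JeSt}. It is fully iterable.

\stmt{Fact 2.2.1}
Let $\nu\geq\omega_2$ be a cardinal of $K$.
\begin{itemize}
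\item[(a)] (\cite{MSS,MiSch1,JeSt}) $\cf((\nu^+)^K)\geq|\nu|$.
\item[(b)] (\cite{SchZe}) $\square_\nu$ holds in $K$.
\item[(c)] (\cite[Lemma 3.5]{GSS}) If $\cN$ is an iterable premouse that extends $K\|\nu$, projects to or below $\nu$, and is sound above $\nu$, then $\cN$ is an initial segment of $K$.
\end{itemize}
\vskip 2ex

Next we describe what we need from the proof of weak covering. Fix a large $\vartheta$. By a \emph{chain} we mean a continuous sequence $\langle Y_i\mid i<\omega_2\rangle$ of elementary substructures of $V_\vartheta$ of size $\aleph_1$ such that $K\|\omega_4\in Y_0$, $Y_i\cap\omega_2\in\omega_2$, and $\langle Y_j\mid j\leq i\rangle\in Y_{i+1}$.

Let $Y$ be a member of a chain, let $\pi_Y$ be the inverse of its transitive collapse, and put $\overline K=\pi_Y^{-1}(K\|\omega_4)$. Let $\cT$ be the $K$-side of the comparison of $K$ with $\overline K$. Given a cardinal $\lambda$ of $\overline K$, let $\eta$ be least such that $\lambda<\nu(E^{\cT}_\eta)$, or the last index of $\cT$ if there is no such extender. Let $\cP_\lambda$ be the shortest initial segment of $\cM^{\cT}_\eta$ that has height at least $(\lambda^+)^{\overline K}$ and projects to or below $\lambda$. If there is none, let $\cP_\lambda=\cM^{\cT}_\eta$. When $\cP_\lambda$ is a set, it is sound above $\lambda$, so it has cardinality $|\lambda|$.

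\stmt{Fact 2.2.2}
For every chain there is a club $C\subseteq\omega_2$ such that the following hold for $Y=Y_i$ whenever $i\in C$ and $\cf(i)=\omega_1$.
\begin{itemize}
\item[(a)] No extender of length less than $\pi_Y^{-1}(\omega_3)$ is used on the $\overline K$-side, and $\overline K\|\pi_Y^{-1}(\omega_3)$ is an initial segment of a model of $\cT$.
\item[(b)] Suppose that $\lambda$ is a cardinal of $\overline K$ with $\crit(\pi_Y)<\lambda<\pi_Y^{-1}(\omega_3)$, and that $\cP_\lambda$ is a proper class. Then some extender $E$ on the sequence of $K$ satisfies $\crit(E)<\pi_Y(\lambda)<\lh(E)$.
\end{itemize}
\vskip 2ex

For countably closed $Y$, clause (a) is hypothesis $(1)_\alpha$ of \cite{MSS}, and clause (b) is contained in Lemma 3.11 and Corollary 3.12 there. The version for chains is due to Mitchell and Schimmerling \cite{MiSch1,MiSch2}. For the formulation with a club, see \cite[Theorem 2.2]{SchZh}. These sources use a measurable cardinal to build $K$, and they compare a soundness witness that agrees with $K$ past $\omega_4$. The measurable cardinal is eliminated in \cite{JeSt}. We use the fact only below $0^{\P}$, where Cox \cite{Co1,Co2} also develops this machinery in ZFC.

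\sect{3}{Proof of the Lower Bound}

Assume that $\CC$ and, for contradiction, that there is no iterable wide premouse. Then there is no inner model with a Woodin cardinal, so \S2.2 applies. No initial segment of an iterate of $K$ is wide.

For each $\gamma<\omega_3$, fix a chain $\langle Y^\gamma_i\mid i<\omega_2\rangle$ with $\gamma\in Y^\gamma_0$, and a club $C^\gamma$ for it as in Fact 2.2.2. Let $\theta>\vartheta$ be such that $V_\theta$ is sufficiently elementary in $V$. Choose $X\prec V_\theta$ containing $K\|\omega_4$ and this assignment of chains and clubs, with
\[
|X\cap\omega_3|=\aleph_2\quad\text{and}\quad|X\cap\omega_2|=\aleph_1.
\]
Passing to the hull of $X\cup\omega_1$ does not change $\sup(X\cap\omega_2)$. So we may assume that $\delta=X\cap\omega_2$ is an ordinal between $\omega_1$ and $\omega_2$. Every proper initial segment of $X\cap\omega_3$ then has size at most $\aleph_1$, so $\otp(X\cap\omega_3)=\omega_2$.

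Let $\pi:H\to V_\theta$ be the inverse of the transitive collapse of $X$. Thus
\[
\omega_1^H=\omega_1,\qquad\omega_2^H=\delta,\qquad\omega_3^H=\omega_2.
\]
Put $W=\pi^{-1}(K\|\omega_3)$, a premouse of height $\omega_2$. \emph{From now on, $\alpha^+$ and $\alpha^{+i}$ are computed in $W$ unless another model is indicated.} Cofinalities, clubs and stationary sets are those of $V$.

The first lemma is standard. The argument for (a) is due to Shelah; see also Foreman and Magidor \cite{FoMa}.

\stmt{Lemma 3.1}
\begin{itemize}
\item[(a)] $\cf(\delta)=\omega_1$.
\item[(b)] Every countable subset of $\omega_2$ is contained in a set $y\in H$ that is countable in $H$.
\item[(c)] $W$ has no largest cardinal.
\item[(d)] Every successor cardinal of $W$ above $\delta$ has cofinality $\delta$ in $H$, and hence cofinality $\omega_1$ in $V$.
\end{itemize}

\stmt{Proof}
(a) In $H$ there is a sequence $\langle A_\beta\mid\beta<\omega_2\rangle$ of unbounded subsets of $\delta$ with bounded pairwise intersections. Since $\delta$ is regular in $H$, the sets in any proper initial segment of this sequence can be made disjoint by deleting a bounded part of each.

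Suppose that $\cf(\delta)=\omega$. Write $\delta$ as an increasing union of $\omega_1$ countable sets. One of these, say $b$, meets uncountably many $A_\beta$ in an unbounded subset of $\delta$. This yields uncountably many disjoint nonempty subsets of $b$, which is absurd.

(b) The given set is bounded in $\omega_2$. Use an injection in $H$ to move it into $\delta$, where it is bounded by (a). Use another to move it into $\omega_1$, where it is again bounded. Pull back a countable bound.

(c) Let $\eta=\sup(X\cap\omega_3)$. Every limit point $\beta<\eta$ of $X$ with $\cf(\beta)=\omega$ belongs to $X$. Otherwise $\min(X\setminus\beta)$ would have cofinality $\omega_2$, and then $\cf(\beta)=\cf(\delta)$.

Suppose that $\omega_3=(\nu^+)^K$. Then $X$ contains $\nu$ and a $\square_\nu$-sequence $\langle D_\beta\rangle$ of $K$. There are $\aleph_2$ ordinals $\beta$ of cofinality $\omega$ that are limit points of both $X$ and $D_\eta$. For these $\beta$, the ordinals $\otp(D_\beta)=\otp(D_\eta\cap\beta)$ are distinct members of $X\cap\nu$. But $|X\cap\nu|=\aleph_1$.

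(d) This follows from Fact 2.2.1(a), the elementarity of $\pi$, and (a).
\done{Lemma 3.1}

\stmt{Lemma 3.2}
$W$ does not move in its comparison with $K$. The $K$-side uses $\omega_2$ extenders of length less than $\omega_2$. They form a tree $\cT$ of length $\omega_2+1$, and $\cM^{\cT}_\xi$ has cardinality $\aleph_1$ for all large $\xi<\omega_2$.

\stmt{Proof}
Let $\lambda=\delta^{+\omega+2}$. Consider any cardinal $\overline\gamma>\lambda^+$ of $W$, and put $\gamma=\pi(\overline\gamma)$ and $Y=Y^\gamma_\delta$. Since $C^\gamma\in X$, we have $\delta\in C^\gamma$. Also $\delta\subseteq Y\subseteq X$.

The set $Y^\gamma_0$ contains a surjection $f:\omega_2\to K\|\gamma$, so
\[
Y\cap K\|\gamma=f[\delta]=X\cap K\|\gamma.
\]
Therefore the comparison for $Y$ agrees with the comparison of $K$ and $W$ on extenders of length less than $\overline\gamma$. By Lemma 3.1(a) and Fact 2.2.2(a), $W$ does not move below $\overline\gamma$, and the $K$-side lines up with $W\|\overline\gamma$. This holds for every $\overline\gamma$. It follows that each $\lh(E^{\cT}_\xi)$ is a cardinal of $W$, and that the exit model agrees with $W$ below it.

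Suppose that $E$ is on the sequence of $K$ and $\crit(E)<\pi(\lambda)<\lh(E)$. There are no inaccessible cardinals of $K$ in the interval $(\omega_2,\pi(\lambda)]$, so $\crit(E)\leq\omega_2$. Since $\pi(\lambda)=(\omega_2^{+\omega+2})^K$, the premouse $K|\lh(E)$ is wide, a contradiction. So by Fact 2.2.2(b), $\cP_\lambda$ is a set, and it has cardinality $\aleph_1$.

The same reasoning, applied to $W$, shows that every extender of $\cT$ with length above $\lambda$ has critical point above $\lambda$. So from the stage at which $\cP_\lambda$ is defined, $\cT$ is a tree on $\cP_\lambda$. Its later models with index below $\omega_2$ therefore have cardinality $\aleph_1$. None of them can extend $W$, so the comparison lasts $\omega_2$ steps.
\done{Lemma 3.2}

We drop the superscript $\cT$, and write $i_{\alpha\beta}$ for the iteration maps. By Lemma 3.2 and the usual reflection argument from the proof of the comparison lemma, there is a club $C\subseteq[0,\omega_2)_T$ of ordinals above $\delta$ with the following properties.
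\begin{itemize}
\item The branch does not drop in model or degree above $\min(C)$.
\item For $\alpha\in C$, the lengths of the extenders $E_\xi$ with $\xi<\alpha$ are cofinal in $\alpha$, and $|\cM_\alpha|=\aleph_1$.
\item For $\alpha<\beta$ in $C$, $\crit(i_{\alpha\beta})=\alpha$ and $i_{\alpha\beta}(\alpha)=\beta$.
\end{itemize}
For $\alpha\in C$, let $F_\alpha$ be the extender applied to $\cM_\alpha$ along the branch $[0,\omega_2]_T$.

\stmt{Lemma 3.3}
Let $\alpha\in C$, and say $F_\alpha=E_\xi$. The extenders $E_\eta$ with $\alpha\leq\eta\leq\xi$ form a fan $\cR_\alpha$ at $\alpha$ on $\cM_\alpha$. There is an $m$ with $1\leq m\leq\omega$ such that $\lh(F_\alpha)=\alpha^{+m+1}$. If $\beta\in C$ is above $\alpha$, $a\in[\lh(F_\alpha)]^{<\omega}$, and $A\in W$ is a subset of $[\alpha]^{<\omega}$, then
\[
(a,A)\in F_\alpha\iff a\in i_{\alpha\beta}(A).
\]

\stmt{Proof}
If $\alpha\leq\eta<\xi$, then $\lh(E_\eta)\geq\alpha=\crit(E_\xi)$. So $\crit(E_\eta)=\alpha$ by Lemma 2.1.1. All these extenders measure the same subsets of $\alpha$ as $F_\alpha$, namely those in $W$. So they are all applied to $\cM_\alpha$, with the same degree. If there were infinitely many of them, then $\cT\restriction(\alpha+\omega)$ would have no cofinal branch. Hence they form a fan.

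The exit model of $F_\alpha$ is not wide, and its height is a cardinal of $W$. This gives $m$. By Lemma 2.1.1, all later critical points on the branch exceed $\lh(F_\alpha)$. This gives the equivalence.
\done{Lemma 3.3}

\stmt{Lemma 3.4}
There are a stationary set $S\subseteq C$ of ordinals of cofinality $\omega$, a single $m$ such that $\lh(F_\alpha)=\alpha^{+m+1}$ for all $\alpha\in S$, and commuting elementary embeddings
\[
\sigma_{\alpha\beta}:W\|\alpha^{+m+1}\longrightarrow W\|\beta^{+m+1}\qquad(\alpha<\beta\text{ in }S)
\]
such that, writing $\sigma=\sigma_{\alpha\beta}$:
\begin{itemize}
\item[(a)] $\crit(\sigma)=\alpha$ and $\sigma(\alpha)=\beta$.
\item[(b)] $(\sigma(a),\sigma(A))\in F_\beta$ if and only if $a\in\sigma(A)$, for all $a\in[\alpha^{+m+1}]^{<\omega}$ and all $A\subseteq[\alpha]^{<\omega}$ in $W$.
\item[(c)] $\sigma$ maps $\alpha^{+i}$ cofinally into $\beta^{+i}$ for every successor ordinal $i\leq m+1$.
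\end{itemize}

\stmt{Proof}
Let $\alpha$ be a limit point of $C$ of cofinality $\omega$. By Lemma 2.1.3, $\cR_\alpha=i_{\alpha'\alpha}\cR$ for some $\alpha'\in C\cap\alpha$ and some fan $\cR$ on $\cM_{\alpha'}$. There are only $\aleph_1$ fans on each $\cM_{\alpha'}$. By Fodor's lemma, $\alpha'$, $\cR$ and $m$ are constant on a stationary set $S$. Then $\cR_\beta=i_{\alpha\beta}\cR_\alpha$ for $\alpha<\beta$ in $S$.

Let $\sigma_{\alpha\beta}$ be the restriction of the last copy map to $W\|\alpha^{+m+1}$. This structure is an element of the last model of $\cR_\alpha$, and it is sent to $W\|\beta^{+m+1}$. So $\sigma_{\alpha\beta}$ is elementary. Clause (a) follows from $(*)$. So does (b), because by $(*)$ and Lemma 3.3,
\[
(\sigma(a),\sigma(A))\in F_\beta\iff(a,A)\in F_\alpha\iff a\in i_{\alpha\beta}(A)=\sigma(A).
\]

Fix $i$, and suppose that (c) fails at $i$ for pairs $\alpha<\beta$ with $\alpha$ arbitrarily large. Choose $\kappa\in S$ that is a limit of such pairs. By commutativity, $\ran(\sigma_{\alpha\kappa})$ is bounded in $\kappa^{+i}$ for every $\alpha\in S\cap\kappa$. By Lemma 2.1.3, these ranges form an increasing chain that covers $\kappa^{+i}$. Since $\cf(\kappa)=\omega$, we get $\cf(\kappa^{+i})=\omega$, contrary to Lemma 3.1(d). There are only countably many $i$, so (c) holds once we remove an initial segment of $S$.
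\done{Lemma 3.4}

Fix $\kappa\in S$ that is a limit point of $S$. Put
\[
F=F_\kappa,\qquad\tau=\kappa^{+m},\qquad M=W\|\tau^+.
\]

\stmt{Lemma 3.5}
$F\in H$.
\vskip 2ex

Before proving the lemma, we deduce Theorem 1.1 from it. Let $\cN$ be the exit model of $F$. Its passive reduct is $M$, so $\cN\in H$. It is iterable and projects to or below $\tau$. It is also sound above $\tau$. Indeed, it is either a proper initial segment of a model of $\cT$, or a model of $\cT$ that lies beyond a drop and was reached using only extenders of length at most $\tau$.

For countable premice with no wide initial segments, iterability is a $\Pi^1_2$ property. So $H$ satisfies that $\cN$ is countably iterable. Hence $\pi(\cN)$ is countably iterable, and therefore iterable. By Fact 2.2.1(c), applied to $\nu=\pi(\tau)$, $\pi(\cN)$ is an initial segment of $K$. But it is active, and its height $\pi(\tau^+)$ is a cardinal of $K$. This is the desired contradiction.

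Here is an outline of the proof of Lemma 3.5. We would like to define $F$ in $H$ using Lemma 3.4(b) and an $\omega$-sequence from $S$, but $H$ need not contain such a sequence. So we cover one by a countable set $y\in H$, attach a hull of $M$ to every point of $y$, and let $H$ discard the points whose hulls behave incorrectly. This is done one cardinal at a time. The points that survive need not belong to $S$, but they compute $F$ just as well.

\stmt{Proof of 3.5}
Let $I$ be the set of successor ordinals $i\leq m+1$. Fix $\alpha_0\in S\cap\kappa$, and put $Z=\ran(\sigma_{\alpha_0\kappa})$. Thus $Z\prec M$, $Z\cap\kappa=\alpha_0$, and $Z$ is cofinal in $\kappa^{+i}$ for every $i\in I$. For each cardinal $\alpha$ of $W$ with $\alpha_0<\alpha\leq\kappa$, let $Z_\alpha$ be the Skolem hull of $Z\cup\alpha$ in $M$.

For $\xi\geq\delta$ and $\rho=|\xi|^W$, let $g_\xi$ be the $<_W$-least surjection from $\rho$ onto $W\|\xi$. Let $d(\xi)\subseteq\rho$ be the code for $W\|\xi$ obtained by pulling back its atomic diagram along $g_\xi$. Both are computed correctly in $W\|\rho^+$, and $d(\xi)$ determines $\xi$.

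\stmt{Claim 1}
$Z_\kappa=M$. Moreover, $Z_\alpha=\ran(\sigma_{\alpha\kappa})$ for $\alpha\in S\cap(\alpha_0,\kappa)$.

\stmt{Proof}
Let $Z'$ be $M$ or $\ran(\sigma_{\alpha\kappa})$, and put $\alpha=Z'\cap\kappa$. Clearly $Z_\alpha\subseteq Z'$. We show by induction on $i\in I$ that $Z'\cap W\|\kappa^{+i}\subseteq Z_\alpha$.

Given $x$ in this set, choose $\xi\in Z\cap\kappa^{+i}$ with $x\in W\|\xi$ and $|\xi|^W=\kappa^{+(i-1)}$. Then $x=g_\xi(\zeta)$ for some $\zeta\in Z'\cap\kappa^{+(i-1)}$. If $i=1$, then $\zeta<\alpha$. Otherwise $\zeta\in Z_\alpha$ by induction. In both cases $x\in Z_\alpha$.
\done{Claim 1}

In particular, each $x\in M$ belongs to $Z_\alpha$ for all large $\alpha<\kappa$.

\stmt{Claim 2}
If $\alpha>\alpha_0$ and $i\in I$, then $Z_\alpha$ contains every limit point of $Z$ below $\kappa^{+i}$.

\stmt{Proof}
Let $\xi\notin Z$ be such a limit point, and put $\xi^*=\min(Z\setminus\xi)$. Let $\nu$ be the cofinality of $\xi^*$ in $M$. Then $\nu\in Z$, and $Z\cap\nu$ is bounded in $\nu$. This rules out $\nu<\kappa$, and it rules out $\nu=\kappa^{+j}$ for $j\in I$. So $\nu=\kappa$. If $f\in Z$ is an increasing, continuous, cofinal map from $\kappa$ to $\xi^*$, then $\xi=f(\alpha_0)\in Z_\alpha$.
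\done{Claim 2}

Fix a set $s\subseteq S\cap(\alpha_0,\kappa)$ of order type $\omega$ that is cofinal in $\kappa$. By Lemma 3.1(b), there is a set $y\in H$, countable in $H$, with $s\subseteq y\subseteq(\alpha_0,\kappa)$. We may assume that $y$ consists of cardinals of $W$. Put
\[
B_0=\{\alpha\in y\mid Z_\alpha\cap\kappa=\alpha\}.
\]
For $\alpha\in B_0$, let $p_\alpha$ be the transitive collapse map of $Z_\alpha$. For finite $i\in I$, let $B_i$ be the set of $\alpha\in B_0$ such that $p_\alpha$ maps $Z_\alpha\cap W\|\kappa^{+i}$ isomorphically onto $W\|\alpha^{+i}$. The sets $B_i$ decrease. They all contain $s$, because $p_\alpha=\sigma_{\alpha\kappa}^{-1}$ for $\alpha\in s$.

Using Lemma 3.1(d), choose in $H$, for all $\alpha\in y\cup\{\kappa\}$ and $i\in I$ simultaneously, increasing, continuous, cofinal maps
\[
c^i_\alpha:\delta\longrightarrow[\alpha^{+(i-1)},\alpha^{+i}).
\]

\stmt{Claim 3}
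There is a club $D\subseteq\delta$ such that for all $\iota\in D$, $i\in I$ and $\alpha\in y$, we have $c^i_\kappa(\iota)\in Z_\alpha$. Moreover,
\[
p_\alpha(c^i_\kappa(\iota))=c^i_\alpha(\iota)
\]
whenever $\alpha\in s$, and whenever $i$ is finite and $\alpha\in B_i$.

\stmt{Proof}
Fix $i$ and $\alpha$. Since $\cf(\delta)=\omega_1$, there is a club of $\iota<\delta$ such that $c^i_\kappa(\iota)$ is a limit point of $Z$. For these $\iota$, $c^i_\kappa(\iota)\in Z_\alpha$ by Claim 2. In the cases listed, the map $\iota\mapsto p_\alpha(c^i_\kappa(\iota))$ on this club is increasing, continuous and cofinal in $\alpha^{+i}$. So it agrees with $c^i_\alpha$ on a club. Now intersect countably many clubs.
\done{Claim 3}

We do not assert that $D$ belongs to $H$. Only individual members of $D$ will be used as parameters in $H$.

From here on, ``almost all $\alpha$'' means all sufficiently large $\alpha<\kappa$. The relations $=^*$ and $\subseteq^*$, for subsets of $y$ and for functions on such subsets, are understood in the same sense. For finite $i\in I$ and $x\in W\|\kappa^{+i}$, the \emph{thread} $e_i(x)$ is the function $\alpha\mapsto p_\alpha(x)$. It is defined for almost all $\alpha\in B_i$. For $\zeta<\kappa$, let $e_0(\zeta)$ be the constant function on $B_0$ with value $\zeta$.

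\stmt{Claim 4}
Each $B_i$ and each $e_i(x)$ is $=^*$ to an element of $H$. Moreover, modulo $=^*$, the whole sequence of pairs $(B_i,e_i)$, for finite $i\leq m+1$, belongs to $H$.

\stmt{Proof}
We begin with $B_0$. For each $\alpha\in y\setminus B_0$, choose a function $f:\kappa\to\kappa$ in $Z$ such that $f[\alpha]\not\subseteq\alpha$. Since $\cf(\kappa^+)=\omega_1$, there is a $\xi\in Z\cap\kappa^+$ such that all the chosen functions lie in $W\|\xi$. Now $Z\cap W\|\xi=g_\xi[\alpha_0]$. So $B_0$ is the set of $\alpha\in y$ that are closed under all functions $\kappa\to\kappa$ in $g_\xi[\alpha_0]$. Thus $B_0\in H$.

Next we choose a parameter. Let $i\leq m$ be finite, let $\alpha\in B_i$ and $\iota\in D$, and consider the equation
\begin{equation}\tag{$\dagger$}
d(c^{i+1}_\alpha(\iota))=p_\alpha\bigl(d(c^{i+1}_\kappa(\iota))\bigr).
\end{equation}
If $\alpha\in B_{i+1}$, then $(\dagger)$ holds by Claim 3. In general, $(\dagger)$ implies that
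\[
p_\alpha(W\|c^{i+1}_\kappa(\iota))=W\|c^{i+1}_\alpha(\iota).
\]
If this happens for unboundedly many $\iota\in D$, then by taking unions we see that $\alpha\in B_{i+1}$. So for $\alpha\in B_i\setminus B_{i+1}$, $(\dagger)$ fails for all large $\iota\in D$. There are only countably many pairs $(i,\alpha)$. Hence we may fix $\iota^*\in D$ such that for all finite $i\leq m$ and all $\alpha\in B_i$,
\[
\alpha\in B_{i+1}\iff(\dagger)\text{ holds with }\iota=\iota^*.
\]

We now show how $H$ computes $(B_{i+1},e_{i+1})$ from $(B_i,e_i)$, by a rule that is uniform in $i$. Let $A\in W$ be a subset of $\kappa^{+i}$. Let $b\in H$ be a function with $\dom(b)\subseteq^*B_i$ and $b(\alpha)\subseteq\alpha^{+i}$. Put
\[
\Eq(b,A)=\{\alpha\in\dom(b)\cap B_i\mid A\in Z_\alpha\text{ and }b(\alpha)=p_\alpha(A)\}.
\]

\stmt{Subclaim}
$\Eq(b,A)$ is $=^*$ to a set in $H$, and $H$ can compute its class from $b$, $A$ and $e_i$.

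\stmt{Proof}
For $i=0$ this is clear, since $p_\alpha(A)=A\cap\alpha$. Suppose that $i>0$. For $\zeta<\kappa^{+i}$, put
\[
\Eq_\zeta=\{\alpha\mid b(\alpha)\cap e_i(\zeta)(\alpha)=e_i(A\cap\zeta)(\alpha)\}.
\]
Modulo $=^*$, the sequence of these sets is computed in $H$ from $b$, $A$ and $e_i$. Clearly $\Eq(b,A)\subseteq^*\Eq_\zeta$ for every $\zeta$.

Consider the $\alpha\in\dom(b)\cap B_i$ such that $A\in Z_\alpha$ and $b(\alpha)\neq p_\alpha(A)$. For each of them, choose $\zeta_\alpha\in Z_\alpha\cap\kappa^{+i}$ such that the two sets differ below $p_\alpha(\zeta_\alpha)$. Since $\cf(\kappa^{+i})=\omega_1$, some $\zeta\in Z\cap\kappa^{+i}$ exceeds every $\zeta_\alpha$. For this $\zeta$ we have $\Eq_\zeta=^*\Eq(b,A)$. So the class of $\Eq(b,A)$ is the $\subseteq^*$-least among the classes of the sets $\Eq_\zeta$.
\done{Subclaim}

By the choice of $\iota^*$,
\[
B_{i+1}=^*\Eq\bigl(\alpha\mapsto d(c^{i+1}_\alpha(\iota^*)),\ d(c^{i+1}_\kappa(\iota^*))\bigr).
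\]
So $H$ computes $B_{i+1}$.

Let $x\in W\|\kappa^{+(i+1)}$. Choose $\iota\in D$ and $\zeta<\kappa^{+i}$ such that $x=g_{c^{i+1}_\kappa(\iota)}(\zeta)$. By Claim 3, for almost all $\alpha\in B_{i+1}$,
\[
p_\alpha(x)=g_{c^{i+1}_\alpha(\iota)}\bigl(e_i(\zeta)(\alpha)\bigr).
\]
Hence $e_{i+1}(x)$ is $=^*$ to a function in $H$.

It remains to see that $H$ can identify this function. Let $\kappa^{+i}\leq\xi<\kappa^{+(i+1)}$. Since $d$ is injective, $e_{i+1}(\xi)$ is, modulo $=^*$, the only $b\in H$ defined on $B_{i+1}$ such that $\alpha^{+i}\leq b(\alpha)<\alpha^{+(i+1)}$ and
\[
\Eq(d\circ b,\,d(\xi))=^*B_{i+1}.
\]
The remaining threads are given by
\[
e_{i+1}(g_\xi(\zeta))(\alpha)=g_{e_{i+1}(\xi)(\alpha)}\bigl(e_i(\zeta)(\alpha)\bigr).
\]
This recursion uses only $W$, $\kappa$, $B_0$, $\iota^*$ and the system of maps $c^i_\alpha$. So it can be carried out in $H$.
\done{Claim 4}

The Subclaim has no analogue for $i=\omega$, because $\kappa^{+\omega}$ has countable cofinality. When $m=\omega$, we therefore cannot identify the threads of all ordinals between $\tau$ and $\tau^+$. Fortunately, one such thread is enough, and we may take it as a parameter.

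Choose $\iota\in D$ so large that $\gamma=c^{m+1}_\kappa(\iota)$ exceeds every generator of $F$. For $\alpha\in y$, put $\gamma_\alpha=c^{m+1}_\alpha(\iota)$. The sequence $\langle\gamma_\alpha\mid\alpha\in y\rangle$ belongs to $H$, and $p_\alpha(\gamma)=\gamma_\alpha$ for $\alpha\in s$.

Let $i$ be finite with $1\leq i\leq m$. Call $\alpha\in B_{i+1}$ \emph{$i$-correct} if
\[
(a\cup\{\gamma\},A)\in F\iff p_\alpha(a)\cup\{\gamma_\alpha\}\in A
\]
for all $a\in[Z_\alpha\cap\kappa^{+i}]^{<\omega}$ and all $A\subseteq[\kappa]^{<\omega}$ in $Z_\alpha$. Let $B^*_i$ be the set of $i$-correct ordinals. These sets decrease with $i$. By Claim 1 and Lemma 3.4(b), they all contain $s$.

\stmt{Claim 5}
Modulo $=^*$, the sequence of the sets $B^*_i$ belongs to $H$.

\stmt{Proof}
For each $i$ and each $\alpha\in B_{i+1}\setminus B^*_i$, choose a set $A\in Z_\alpha$ that witnesses incorrectness. Choose $\xi\in Z\cap\kappa^+$ such that these countably many sets all lie in $W\|\xi$. Let $J$ be the set of $\beta<\kappa$ such that $g_\xi(\beta)\subseteq[\kappa]^{<\omega}$, and put
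\[
u=\{(a,\beta)\in[\tau]^{<\omega}\times J\mid a\cup\{\gamma\}\in i_F(g_\xi)(\beta)\}.
\]
This set belongs to $\ult(W\|\kappa^+,F)$, whose subsets of $\tau$ are those of $M$. So $u\in M\subseteq H$. Let $u_i$ be the part of $u$ with $a\subseteq\kappa^{+i}$. Then $u_i\in W\|\kappa^{+(i+1)}$.

Suppose that $\alpha\in B_{i+1}$ and $u_i\in Z_\alpha$. We have $Z_\alpha\cap W\|\xi=g_\xi[\alpha]$. So by the choice of $\xi$, $\alpha$ is $i$-correct if and only if, for all $a\in[\alpha^{+i}]^{<\omega}$ and $\beta\in J\cap\alpha$,
\[
(a,\beta)\in p_\alpha(u_i)\iff a\cup\{\gamma_\alpha\}\in g_\xi(\beta).
\]
The function $\alpha\mapsto p_\alpha(u_i)$ is $e_{i+1}(u_i)$. So by Claim 4, $H$ computes the class of $B^*_i$ from $u$, $\xi$ and $\langle\gamma_\alpha\mid\alpha\in y\rangle$, uniformly in $i$.
\done{Claim 5}

Each $B^*_i$ is unbounded in $\kappa$, and $\kappa$ has countable cofinality in $H$. So there is a set $B\in H$, unbounded in $\kappa$, such that $B\subseteq^*B^*_i$ for every $i$.

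Let $a\in[\tau]^{<\omega}$, and let $A\in W$ be a subset of $[\kappa]^{<\omega}$. Choose a finite $i$ with $1\leq i\leq m$ and $a\subseteq\kappa^{+i}$. Both $a$ and $A$ belong to $Z_\alpha$ for almost all $\alpha$. Therefore
\[
(a\cup\{\gamma\},A)\in F\iff e_i(a)(\alpha)\cup\{\gamma_\alpha\}\in A\text{ for almost all }\alpha\in B.
\]
Thus the restriction of $F$ to the support $\tau\cup\{\gamma\}$ belongs to $H$.

In $\ult(W\|\kappa^+,F)$, the function $g_\gamma$ is definable from $\gamma$, and every ordinal below $\gamma$ is $g_\gamma(\zeta)$ for some $\zeta<\tau$. Since $\gamma$ exceeds every generator of $F$, this restriction has the same ultrapower and the same ultrapower map as $F$. So $H$ can form that map and derive $F$ from it.
\done{Lemma 3.5}

As explained after the statement of Lemma 3.5, this contradicts the assumption that there is no iterable wide premouse.
\done{Theorem 1.1}

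\end{document}
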